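\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newcommand{\leftexp}[2]{{\vphantom{#2}}^{#1}{#2}}
\newcommand{\cohog}[2]{\textup{H}^{#1}({#2})}
\newcommand{\jiao}[1]{\langle{#1}\rangle}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\id}{id}

\def\bI{\mathbf{I}}
\def\bP{\mathbf{P}}
\def\bR{\mathbf{R}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frg{\mathfrak{g}}
\def\fri{\mathfrak{i}}
\def\frl{\mathfrak{l}}
\def\frp{\mathfrak{p}}
\def\frt{\mathfrak{t}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
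\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\calY{\mathcal{Y}}
\def\tilT{\widetilde{T}}
\def\tilW{\widetilde{W}}
\def\tilw{\widetilde{w}}
\def\tilx{\widetilde{x}}
\def\hatO{\widehat{\calO}}
\def\xch{\mathbb{X}^*}
\def\xcoch{\mathbb{X}_*}
\def\Ql{\overline{\QQ}_\ell}
\def\Ad{\textup{Ad}}
\def\ad{\textup{ad}}
\def\rs{\textup{rs}}
\def\can{\textup{can}}
\def\parab{\textup{par}}
\def\Bun{\textup{Bun}}
\def\Bunpar{\Bun^{\parab}_G}
\def\canb{\omega_{\Bun}}
\def\AHit{\calA^{\textup{Hit}}}
\def\Mpar{\mathcal{M}^{\parab}}
\def\Mparrs{\mathcal{M}^{\parab,\rs}}
\def\Heckep{\mathcal{H}\textup{ecke}^{\parab}}
\def\Flag{\mathcal{F}\ell}
\def\fpar{f^{\parab}}
\def\fQl{f^{\parab}_*\Ql}
\def\Wa{W_{\textup{aff}}}
\def\lc{\overleftarrow{c}}
\def\rc{\overrightarrow{c}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
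\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{tha}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{section}

\title[The double affine action via a vector field]{The double affine action in global Springer theory:\\ a proof via a vector field on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yun's theorem that the graded double affine Hecke algebra (DAHA) acts on the parabolic Hitchin complex. For each simple reflection, the Higgs field defines a vector field on a $\PP^1$-bundle over the parabolic Hitchin stack. Its zero divisor is the sum of the diagonal and the correspondence of the reflection. The DAHA relation comes from computing the intersection of these two divisors on each of them in turn. Parahoric Hitchin stacks, the Kac-Moody group and the equivariant homology of Steinberg varieties are not needed.
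\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Yun's paper \cite{GSII}. We keep the standing hypotheses of \cite{GSI} and \cite[Sec. 3]{GSII}. Thus $G$ is an almost simple group of rank $n$, of any isogeny type, over an algebraically closed field $k$ whose characteristic does not divide the order of the Weyl group $W$. We choose a maximal torus and a Borel subgroup $T\subset B$. The curve $X$ is smooth, connected and projective of genus $g_X$, and the divisor $D$ on $X$ has $\deg(D)\geq2g_X$. A point of the parabolic Hitchin stack $\Mpar$ is a pair $(b,\varphi)$, in which
\begin{itemize}
\item $b=(x,\calE,\calE^B_x)\in\Bunpar$ consists of a point of $X$, a $G$-torsor on $X$ and a reduction of its fiber at $x$ to $B$;
\item $\varphi$ is a section of $\Ad(\calE)(D)$ whose value at $x$ lies in the Borel subalgebra given by $\calE^B_x$.
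\end{itemize}
The invariants of $\varphi$ and the point $x$ define the parabolic Hitchin fibration
\begin{equation*}
\fpar:\Mpar\to\calA\times X.
\end{equation*}
Here, as in \cite{GSII}, everything is restricted to the open subset $\calA$ of the anisotropic locus of the Hitchin base $\AHit$ chosen in \cite[Rem. 3.5.6]{GSI}. By \cite[Th. 4.4.3]{GSI}, the extended affine Weyl group $\tilW=\xcoch(T)\rtimes W$ acts on $\fQl$.

\subsection{Main result}

The graded DAHA $\HH$ is generated by $\tilW$, the affine weight lattice $\xch(\tilT)=\ZZ\cdot2h^\vee\Lambda_0\oplus\xch(T)\oplus\ZZ\delta$ and a central element $u$ (see Def. \ref{def:daha}). Its essential relation is
\begin{equation}\label{eq:intro}
s_i\xi-\leftexp{s_i}{\xi}s_i=\jiao{\xi,\alpha_i^\vee}u,\hspace{1cm}\xi\in\xch(\tilT),\ i=0,\cdots,n.
\end{equation}
For $\xi\in\xch(T)$, let $\calL(\xi)$ be the line bundle associated to $\calE^B_x$ and $\xi$. Let $\canb$ be the canonical bundle of $\Bun_G$.

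\begin{tha}[Yun; see Th. \ref{th:main}]
The $\tilW$-action on $\fQl$ extends to a homomorphism of graded algebras
\begin{equation*}
\HH\to\bigoplus_{j\in\ZZ}\End^{2j}_{\calA\times X}(\fQl)(j)
\end{equation*}
which sends $\xi\in\xch(T)$, $\delta$, $2h^\vee\Lambda_0$ and $u$ to multiplication by $c_1(\calL(\xi))$, $c_1(\omega_X)$, $c_1(\canb)$ and $-c_1(\calO_X(D))$ respectively.
\end{tha}

This is \cite[Th. A and Th. 3.3.5]{GSII} in full generality, with one sign corrected: there $u$ is said to act by $+c_1(\calO_X(D))$. One may equally keep that formula and replace $u$ by $-u$ in (\ref{eq:intro}), which gives an isomorphic algebra. In Rem. \ref{rm:sign} we locate the slip and confirm the sign independently for $\SL(2)$.

The theorem is a global analogue of a construction of Lusztig \cite{L88}. It was published as \cite[Th. 6.1.6]{GS}, and Oblomkov and Yun \cite{OY} adapted its proof to homogeneous affine Springer fibers and Hitchin fibers.

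\subsection{Organization of the paper and remarks on the proof}

The proof in \cite{GSII} first constructs parahoric Hitchin stacks, and an action of the Kac-Moody group on a stack of bundles with full level structure. It then pulls (\ref{eq:intro}) back from the equivariant Borel-Moore homology of the Steinberg variety of a Levi factor. There the $s_i$-invariant weights and the root $\alpha_i$ are treated separately. The weight $\Lambda_0$ is not seen by the Levi factor and needs a third argument.

We work instead on a $\PP^1$-bundle over $\Mpar$ itself. The Higgs field gives a vertical vector field on it, with coefficients in $\calO_X(D)$. On a general fiber this field has two zeros. One sweeps out the diagonal $\Delta$, and the other sweeps out the correspondence $\calH_{s_i}$ which defines $s_i$. The cycle $\Delta\cap\calH_{s_i}$ gives the left side of (\ref{eq:intro}) when computed on $\calH_{s_i}$, and the right side when computed on $\Delta$. The weight $\xi$ enters only through the degree of a line bundle on one $\PP^1$, so a single computation covers all weights and all simple reflections. For the elements of length zero in $\tilW$, we use a basis of $\xch(\tilT)_{\QQ}$ which they permute; this replaces the Kac-Moody group.

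In Sec. \ref{s:mod}, we define the line bundles and recall from \cite{GSI} the $\tilW$-action which occurs in the statement. In Sec. \ref{s:DAHA}, we prove Th. A. In App. \ref{s:app}, we record the formal rules by which cycles act on $\fQl$. No result of \cite{GSII} is used. Beyond their role in the results quoted from \cite{GSI}, we also make no use of the product formula or of the codimension estimate for the $\delta$-strata, both of which are invoked again in \cite{GSII}.

Several ingredients have earlier sources. The cycle $\Delta\cap\calH_{s_i}$ is the counterpart of the cycle $\textup{St}^{\textup{nil}}$ in \cite[Sec. 3.6]{GSII}. The determinant line in (\ref{eq:kappa}) is the one used in \cite[Sec. 3.7]{GSII}, and the statements of Lem. \ref{l:pos} and Prop. \ref{p:omega} appear in \cite[Sec. 3.4, 3.5]{GSII}. Lem. \ref{l:seesaw} is a form of the classical identity behind Demazure operators. On the Grothendieck resolution, Riche \cite{Ri} and Bezrukavnikov-Riche \cite{BR} use such an identity, together with the two components of a fiber product, to obtain the Bernstein relation in the affine braid group. The count of jets in Lem. \ref{l:codim} follows Ng\^o \cite[4.7]{Ngo}.

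\section{Modifications of parabolic bundles}\label{s:mod}

In this section, we describe the line bundles and the correspondences which appear in Th. A in terms of the affine flag variety.

\subsection{Affine roots}\label{ss:roots}

The positive roots are the roots of $T$ in $\frb=\Lie B$. Let $\alpha_1,\cdots,\alpha_n$ be the simple roots, $\theta$ the highest root, $2\rho$ the sum of the positive roots, and $h^\vee=\jiao{\rho,\theta^\vee}+1$ the dual Coxeter number. Put
\begin{equation*}
\xch(\tilT)=\ZZ\Lambda_{\can}\oplus\xch(T)\oplus\ZZ\delta,\hspace{1cm}\Lambda_{\can}=2h^\vee\Lambda_0.
\end{equation*}
Cocharacters of $T$ pair to zero with $\Lambda_0$ and $\delta$, and $\jiao{\xi,K}$ denotes the coefficient of $\Lambda_0$ in $\xi$. The remaining simple root and coroot are $\alpha_0=\delta-\theta$ and $\alpha_0^\vee=K-\theta^\vee$.

We represent $(\lambda,w)\in\tilW$ by $t^\lambda\dot{w}\in G((t))$, where $\dot{w}\in N_G(T)$ lifts $w$. The group $\tilW$ acts on $\xch(\tilT)$ in the standard way (\cite[6.5]{Kac}, with the sign of translations chosen so that $t^j\frg_\alpha$ is the root space of $\alpha+j\delta$). We need only the following features of this action. It fixes $\delta$, and $\leftexp{s_i}{\xi}=\xi-\jiao{\xi,\alpha_i^\vee}\alpha_i$. Moreover $\tilW=\Wa\rtimes\Omega$, where $\Wa$ is generated by $s_0,\cdots,s_n$ and $\Omega$ is finite. Each $\omega\in\Omega$ permutes the $\alpha_i$ and the $\alpha_i^\vee$ by the same permutation $i\mapsto\omega(i)$.

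\begin{lemma}\label{l:basis}
Let $\kappa=\Lambda_{\can}+2\rho$. Then $\jiao{\kappa,\alpha_i^\vee}=2$ for $i=0,\cdots,n$, the group $\Omega$ fixes $\kappa$, and $\{\kappa,\alpha_0,\cdots,\alpha_n\}$ is a basis of $\xch(\tilT)_{\QQ}$.
\end{lemma}
\begin{proof}
We have $\jiao{\kappa,\alpha_0^\vee}=2h^\vee-2\jiao{\rho,\theta^\vee}=2$; the other pairings and the last assertion are clear. For $\omega\in\Omega$, the weight $\leftexp{\omega}{\kappa}-\kappa$ is killed by all the $\alpha_i^\vee$, so it equals $c\delta$ for some $c\in\QQ$. Since $\omega$ fixes $\delta$ and has finite order, $c=0$.
\end{proof}

Let $\bI\subset G[[t]]$ be the preimage of $B$, and let $\Flag=G((t))/\bI$. Let $\bP_i=\bI\cup\bI s_i\bI$. The Lie algebras of $\bI$ and $\bP_i$ are $k[[t]]$-lattices in $\frg((t))$:
\begin{equation*}
\fri=\frb+t\frg[[t]],\hspace{1cm}\frp_i=\fri\oplus\frg_{-\alpha_i},\hspace{1cm}\textup{where }\frg_{-\alpha_0}=t^{-1}\frg_\theta.
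\end{equation*}
The reductive quotient $L_i$ of $\bP_i$ has maximal torus $T$ and semisimple rank one, and $\bP_i/\bI\cong\PP^1$ is its flag variety. Conjugation by $\omega\in\Omega$ preserves $\bI$ and carries $\bP_i$ to $\bP_{\omega(i)}$.

\subsection{Line bundles on $\Bunpar$}

Let $b=(x,\calE,\calE^B_x)$ be an $R$-point of $\Bunpar$, and let $\hatO_x$ be the completed ring of $X_R$ along the graph $\Gamma(x)$. A {\em frame} of $b$ consists of a generator $t$ of the ideal of $\Gamma(x)$ in $\hatO_x$, so that $\hatO_x=R[[t]]$, and a section $\tau$ of $\calE$ over $\Spec\hatO_x$ whose restriction to $\Gamma(x)$ lies in $\calE^B_x$. Frames exist \'etale locally on $\Spec R$, because $B$ and $G$ are smooth. Two frames differ by a point of $\bI$ and a substitution $t\mapsto\epsilon t$ with $\epsilon\in R[[t]]^\times$. When we write a Higgs field in a frame, we also trivialize $\calO_X(D)$ over $\hatO_x$.

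\begin{cons}\label{cons:line}
We define line bundles $\calL(\xi)$ on $\Bunpar$, multiplicatively in $\xi\in\xch(\tilT)$, by giving their values at $b$. For $\xi\in\xch(T)$ the value is the line associated to the $B$-torsor $\calE^B_x$ and the character $\xi$. For the other two generators we put
\begin{equation*}
\calL(\delta)_b=x^*\omega_X,\hspace{1cm}\calL(\Lambda_{\can})_b=\det\bR\Gamma(X_R,\Ad(\calE)).
\end{equation*}
Thus $\calL(\Lambda_{\can})$ is the pull-back of $\canb$.
\end{cons}

The lattices $\fri\subset\frp_i$ are stable under changes of frame. Hence they define vector bundles $\Ad_{\bI}(b)\subset\Ad_{\bP_i}(b)$ on $X_R$, equal to $\Ad(\calE)$ away from $\Gamma(x)$. A point of $\Mpar$ over $b$ is given by a section $\varphi$ of $\Ad_{\bI}(b)(D)$. These vector bundles determine the line bundles attached to the basis in Lem. \ref{l:basis}:
\begin{eqnarray}
\label{eq:alpha}\calL(-\alpha_i)_b&\cong&\Ad_{\bP_i}(b)/\Ad_{\bI}(b);\\
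\label{eq:kappa}\calL(\kappa)_b&\cong&\det\bR\Gamma(X_R,\Ad_{\bI}(b)).
\end{eqnarray}
Indeed, (\ref{eq:alpha}) follows from $\frp_i/\fri=\frg_{-\alpha_i}$; for $i=0$ the factor $t^{-1}$ contributes $\calO(\Gamma(x))|_{\Gamma(x)}=x^*\omega_X^{-1}$. For (\ref{eq:kappa}), note that $\Ad(\calE)/\Ad_{\bI}(b)$ is the bundle on $\Gamma(x)$ associated to $\frg/\frb$, whose determinant is $\calL(-2\rho)_b$.

\subsection{The Hecke correspondences}

\begin{cons}\label{cons:Y}
A {\em modification} of $b$ is a point $b'=(x,\calE',\calE'^B_x)$ of $\Bunpar$ with an isomorphism $\calE\cong\calE'$ away from $\Gamma(x)$. Let
\begin{equation*}
q:\calY\to\Mpar
\end{equation*}
classify the triples $(b,\varphi,b')$, where $(b,\varphi)\in\Mpar$ and $b'$ is a modification of $b$. By Beauville-Laszlo gluing \cite{BL}, a frame $(t,\tau)$ of $b$ identifies the modifications of $b$ with the points of $\Flag$: the coset $g\bI$ corresponds to the modification which has $(t,\tau g)$ as a frame. In the frame of $b$, the bundles $\Ad_{\bI}(b')$ and $\Ad_{\bP_i}(b')$ are then given by the lattices $\Ad(g)\fri$ and $\Ad(g)\frp_i$.

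Changes of frame preserve each cell $\bI\tilw\bI/\bI$, since $(\epsilon t)^\lambda\in t^\lambda T[[t]]$. The Schubert variety of $\tilw$ therefore defines a closed substack $\calY_{\tilw}\subset\calY$, which is an \'etale locally trivial fibration over $\Mpar$. We write $\Delta=\calY_{1}$ for the section $b'=b$. On $\calY$ we write $\calL(\xi)$ and $\calL'(\xi)$ for the line bundles pulled back via $b$ and via $b'$, and $\calO(D)$ for $x^*\calO_X(D)$.

The Hecke correspondence $\Heckep$ of \cite{GSI} is the closed substack of $\calY$ on which $\varphi$ is also a section of $\Ad_{\bI}(b')(D)$. Its left and right projections to $\Mpar$ are $(b,\varphi)$ and $(b',\varphi)$.
\end{cons}

\subsubsection{The affine Weyl group action}\label{sss:input}
The superscript ``rs'' denotes the dense open locus on which $\varphi(x)$ is regular semisimple. We quote the following from \cite{GSI}.
\begin{enumerate}
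\item (\cite[Sec. 3.4]{GSI}, \cite[Prop. 2.5.1, Cor. 2.5.2]{GS}) The stack $\Mpar$ is a smooth equidimensional Deligne-Mumford stack, and $\fpar$ is proper and flat. We put $d=\dim\Mpar$.
\item (\cite[Cor. 4.3.8]{GSI}) The group $\tilW$ acts on $\Mparrs$ from the right as follows. For a point of $\Mparrs$, the reduction $\calE^B_x$ is equivalent to a point $\tilx$ of the cameral curve over $x$, namely the image of $\varphi(x)$ under $\frb\to\frt$. The point $\tilx$ identifies the centralizer of $\varphi$ over $\Spec\hatO_x$ with $T$. The element $(\lambda,w)$ reglues $(\calE,\varphi)$ over the punctured disk by the element $t^\lambda$ of this centralizer, and replaces $\tilx$ by $w^{-1}\tilx$.
\item (\cite[Def. 4.3.9, Th. 4.4.3]{GSI}, \cite[Th. 3.3.3]{GS}) Let $\calH_{\tilw}\subset\Heckep$ be the reduced closure of the graph $\{(m,m\cdot\tilw)\,|\,m\in\Mparrs\}$. Then $\tilw\mapsto[\calH_{\tilw}]_\#$ is an action of $\tilW$ on $\fQl$ (see App. \ref{s:app} for the notation).
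\end{enumerate}
The action in (3) is the one to be extended in Th. A.

\begin{lemma}\label{l:pos}
For $m\in\Mparrs(k)$, the point $(m,m\cdot\tilw)$ of $q^{-1}(m)\cong\Flag$ lies in the cell $\bI\tilw\bI/\bI$.
\end{lemma}
\begin{proof}
A regular semisimple element of $\frb$ is $B$-conjugate to an element of $\frt$, and the conjugation map $G\times\frt^{\rs}\to\frg$ is smooth. By Hensel's lemma, $m$ has a frame $(t,\tau)$ in which $\varphi\in\frt[[t]]$. In this frame $\tilx=\varphi(0)$ and the centralizer is $T$ itself. Let $\tilw=(\lambda,w)$. Then $\tau t^\lambda\dot{w}$ is a section of the reglued torsor over the disk. It turns the Higgs field into $w^{-1}\varphi\in\frt[[t]]$, whose value at $t=0$ is $w^{-1}\tilx$. Hence $(t,\tau t^\lambda\dot{w})$ is a frame of $m\cdot\tilw$.
\end{proof}

\section{The graded double affine Hecke algebra action}\label{s:DAHA}

In this section, we state Th. A precisely and prove it.

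\subsection{The algebra and its action}

\begin{defn}\label{def:daha}
The {\em graded DAHA} $\HH$ is generated by the group algebra $\Ql[\tilW]$, in degree $0$, and the polynomial algebra $\Sym(\xch(\tilT)_{\Ql})\otimes\Ql[u]$, with generators in degree $2$, subject to the relations
\begin{enumerate}
\item\label{r:u} $\tilw u=u\tilw$ for $\tilw\in\tilW$;
\item\label{r:omega} $\omega\xi=\leftexp{\omega}{\xi}\omega$ for $\omega\in\Omega$ and $\xi\in\xch(\tilT)$;
\item\label{r:s} $s_i\xi-\leftexp{s_i}{\xi}s_i=\jiao{\xi,\alpha_i^\vee}u$ for $i=0,\cdots,n$ and $\xi\in\xch(\tilT)$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{th:main}
The assignments
\begin{equation*}
\tilw\mapsto[\calH_{\tilw}]_\#,\hspace{1cm}\xi\mapsto\cup c_1(\calL(\xi)),\hspace{1cm}u\mapsto-\cup c_1(\calO(D))
\end{equation*}
define a homomorphism of graded algebras $\HH\to\bigoplus_{j}\End^{2j}_{\calA\times X}(\fQl)(j)$.
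\end{theorem}

The group algebra acts by \ref{sss:input}(3). The polynomial algebra acts because $c_1(\calL(\xi))$ is additive in $\xi$ and classes of even degree commute. The two projections of $\Heckep$ pull $\calO(D)$ back to the same line bundle, so relation (\ref{r:u}) follows from Lem. \ref{l:rules}(2). The same lemma gives, for all $\tilw$ and $\xi$,
\begin{equation}\label{eq:comm}
\tilw\xi-\leftexp{\tilw}{\xi}\tilw=\left(c_1\left(\calL'(\xi)\otimes\calL(\leftexp{\tilw}{\xi})^{-1}\right)\cap[\calH_{\tilw}]\right)_\#.
\end{equation}
It remains to evaluate the right side for $\tilw\in\Omega$ and for $\tilw=s_i$.

\subsection{Elements of length zero}

\begin{prop}\label{p:omega}
Relation (\ref{r:omega}) of Def. \ref{def:daha} holds on $\fQl$.
\end{prop}
\begin{proof}
By Lem. \ref{l:pos}, $\calH_\omega\subset\calY_\omega$. The Schubert variety of $\omega$ is the single point $\omega\bI$. Since $\Ad(\omega)\fri=\fri$ and $\Ad(\omega)\frp_i=\frp_{\omega(i)}$, on $\calY_\omega$ we have
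\begin{equation*}
\Ad_{\bI}(b')=\Ad_{\bI}(b),\hspace{1cm}\Ad_{\bP_i}(b')=\Ad_{\bP_{\omega(i)}}(b).
\end{equation*}
By (\ref{eq:alpha}) and (\ref{eq:kappa}), this gives $\calL'(\alpha_i)\cong\calL(\alpha_{\omega(i)})$ and $\calL'(\kappa)\cong\calL(\kappa)$. Thus (\ref{eq:comm}) vanishes for $\xi$ in the basis of Lem. \ref{l:basis}, and by linearity for all $\xi$.
\end{proof}

\subsection{Simple reflections---a vector field on $\PP^1$}

Fix $i\in\{0,\cdots,n\}$ and put $Y=\calY_{s_i}$. Then $q:Y\to\Mpar$ is a fibration with fiber $\bP_i/\bI\cong\PP^1$ and section $\Delta$. In particular, $Y$ is a smooth Deligne-Mumford stack of dimension $d+1$. The tangent space of $\bP_i/\bI$ at $g\bI$ is $\frp_i/\Ad(g)\fri$, compatibly with changes of frame. Hence the relative tangent bundle $\calT$ of $q$ and the normal bundle of $\Delta$ are
\begin{equation}\label{eq:T}
\calT\cong\Ad_{\bP_i}(b)/\Ad_{\bI}(b'),\hspace{1cm}\calO_Y(\Delta)|_\Delta\cong\calT|_\Delta\cong\calL(-\alpha_i),
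\end{equation}
where the last isomorphism is (\ref{eq:alpha}).

\begin{lemma}\label{l:seesaw}
For every $\xi\in\xch(\tilT)$, there is an isomorphism of line bundles on $Y$
\begin{equation*}
\calL'(\xi)\otimes\calL(\leftexp{s_i}{\xi})^{-1}\cong\calO_Y(-\jiao{\xi,\alpha_i^\vee}\Delta).
\end{equation*}
\end{lemma}
\begin{proof}
Put $r=\jiao{\xi,\alpha_i^\vee}$. We claim that $\calL'(\xi)$ has degree $-r$ on the fibers of $q$. It suffices to check this on $\xch(T)$, $\delta$ and $\kappa$. For $\xi\in\xch(T)$, the restriction of $\calL'(\xi)$ to a fiber is the homogeneous line bundle on the flag variety of $L_i$ associated to $\xi$, which has degree $-r$. The bundle $\calL'(\delta)$ is trivial on the fibers. Finally, $\Ad_{\bP_i}(b)$ is constant along a fiber, so by (\ref{eq:kappa}) and (\ref{eq:T}) the bundle $\calL'(\kappa)$ restricts to $\calT^{-1}$, of degree $-2=-\jiao{\kappa,\alpha_i^\vee}$.

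Thus $\calL'(\xi)(r\Delta)$ has degree zero on the fibers of $q$, so it is the pull-back of its restriction to $\Delta$. By (\ref{eq:T}), that restriction is $\calL(\xi-r\alpha_i)=\calL(\leftexp{s_i}{\xi})$.
\end{proof}

\begin{cons}[the vector field]\label{cons:v}
The Higgs field is a section of $\Ad_{\bI}(b)(D)\subset\Ad_{\bP_i}(b)(D)$. By (\ref{eq:T}), it has an image
\begin{equation*}
v\in\cohog{0}{Y,\calT\otimes\calO(D)}.
\end{equation*}
In a frame, $v$ is the vector field by which $\varphi\in\frp_i$ acts on $\bP_i/\bI$. It vanishes exactly where $\varphi$ is a section of $\Ad_{\bI}(b')(D)$, that is, on $C:=Y\cap\Heckep$. In particular it vanishes along $\Delta$, and so comes from a section
\begin{equation*}
v'\in\cohog{0}{Y,\calT(-\Delta)\otimes\calO(D)}.
\end{equation*}
\end{cons}

We will identify the zero locus of $v'$ with $\calH_{s_i}$. For this we must exclude components which are unions of fibers of $q$.

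\begin{lemma}\label{l:codim}
Let $Z\subset\Mpar$ be the closed set of points $m$ such that $v$ vanishes identically on $q^{-1}(m)$. Then $Z$ is disjoint from $\Mparrs$ and has codimension at least $2$.
\end{lemma}
\begin{proof}
Let $N=\dim G$. The discriminant $\disc(\gamma)$ of $\gamma\in\frg$ is the sum of the principal minors of size $N-n$ of $\ad(\gamma)$. It defines a reduced hypersurface in $\frc=\Spec k[\frg]^G$, whose complement is $\frc^{\rs}$ (\cite[Lemme 1.10.1]{Ngo}).

Take $m\in Z(k)$ with a frame. The group $\bP_i$ acts on both $\bP_i/\bI$ and $\frl_i=\Lie L_i$ through $L_i^{\ad}\cong\PGL(2)$, whose Lie algebra is the space of vector fields on $\PP^1$. So $\ad(\varphi)$ is zero on $\frl_i$, which is a quotient of $\frp_i/t\frp_i$ of dimension $n+2$. In a suitable $k[[t]]$-basis of $\frp_i$, the matrix of $\ad(\varphi)$ therefore has $n+2$ rows divisible by $t$. A minor of size $N-n$ involves at least two of these rows, so $t^2$ divides $\disc(\varphi)$. Hence $Z$ maps into
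\begin{equation*}
\Sigma=\{(a,x)\in\calA\times X\,|\,\disc(a)\textup{ vanishes to order at least $2$ at }x\}.
\end{equation*}
Since $\fpar$ is flat, it suffices to show that $\Sigma$ has codimension at least $2$.

For $a\in\calA$, $\disc(a)$ is a nonzero section of $\calO_X((N-n)D)$. So $\Sigma$ is empty if $\deg(D)=0$. Suppose $\deg(D)>0$. We have $\AHit=\bigoplus_j\cohog{0}{X,\calO_X(e_jD)}$ with all $e_j\geq2$, so that $\deg(e_jD)>2g_X$. For each $x$, taking the $1$-jet at $x$ is therefore a surjective linear map from $\AHit$ to the tangent bundle of $\frc$. The fiber of $\Sigma$ over $x$ maps into the set of tangent vectors $(c,\dot{c})$ with $\disc(c)=0$ and $\textup{d}\disc_c(\dot{c})=0$. This set has codimension at least $2$: the second equation is nontrivial at smooth points of the hypersurface, and the singular points have codimension at least $2$ in $\frc$.
\end{proof}

\begin{prop}\label{p:H}
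The zero locus of $v'$ is $\calH_{s_i}$. It is an effective Cartier divisor in $Y$ with no component in common with $\Delta$, and
\begin{equation}\label{eq:HD}
\calO_Y(\calH_{s_i})|_\Delta\cong\calO(D).
\end{equation}
\end{prop}
\begin{proof}
Let $H$ be the zero locus of $v'$. On each fiber over $\Mpar-Z$, $v'$ is a nonzero section of $\calO_{\PP^1}(1)$. Hence $H$ is a Cartier divisor, and $H\to\Mpar$ is an isomorphism over $\Mpar-Z$. Since $Y$ is smooth, $H$ has pure dimension $d$ and no embedded components. By Lem. \ref{l:codim}, $\dim q^{-1}(Z)\leq d-1$. Therefore $H$ is reduced and is the closure of $H^{\rs}$.

For $m\in\Mparrs(k)$, the point $(m,m\cdot s_i)$ lies in $C-\Delta$ by Lem. \ref{l:pos}. It is thus the unique point of $H$ over $m$. So $H^{\rs}$ is the graph of $s_i$ and is disjoint from $\Delta$. Taking closures gives $H=\calH_{s_i}$. Finally, $\calO_Y(H)\cong\calT(-\Delta)\otimes\calO(D)$, and $\calT(-\Delta)|_\Delta$ is trivial by (\ref{eq:T}).
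\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:main}}

By Prop. \ref{p:H}, the scheme-theoretic intersection $E=\Delta\cap\calH_{s_i}$ is an effective Cartier divisor both in $\calH_{s_i}$ and in $\Delta$. Applying Lem. \ref{l:rules}(3) to each of them, and using (\ref{eq:HD}), we get the following equalities of classes on the correspondence $C$:
\begin{equation*}
c_1(\calO_Y(\Delta))\cap[\calH_{s_i}]=[E]=c_1(\calO(D))\cap[\Delta].
\end{equation*}
By Lem. \ref{l:rules}(1) and (2), the last class acts on $\fQl$ as $\cup c_1(\calO(D))=-u$. Now (\ref{eq:comm}) and Lem. \ref{l:seesaw} give, for every $\xi\in\xch(\tilT)$,
\begin{equation*}
s_i\xi-\leftexp{s_i}{\xi}s_i=-\jiao{\xi,\alpha_i^\vee}\left(c_1(\calO_Y(\Delta))\cap[\calH_{s_i}]\right)_\#=\jiao{\xi,\alpha_i^\vee}u.
\end{equation*}
This is relation (\ref{r:s}), and Th. \ref{th:main} is proved. \qed

\begin{remark}[the sign of $u$]\label{rm:sign}
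Our line bundles are those of \cite{GSII}; in both papers $\calL(\alpha_i)$ restricts to the canonical bundle of $\bP_i/\bI$. The opposite sign for $u$ arises in \cite[Sec. 3.6]{GSII}, where the Chern class of the ideal sheaf of the diagonal in $\PP^1\times\PP^1$ is taken to be the class of the diagonal instead of its negative.

Here is an independent check. Let $G=\SL(2)$ with fundamental weight $\varpi$, and let $\deg(D)>0$. Take a smooth spectral curve $p:X_a\to X$ with involution $\sigma$, and a Higgs bundle $p_*\calF$, where $\calF$ is a line bundle on $X_a$. Since $\det(p_*\calF)\cong\Nm(\calF)(-D)$ is trivial, $\calF\otimes\sigma^*\calF\cong p^*\calO_X(D)$. The parabolic structures on this Higgs bundle form a copy of $X_a$, on whose cohomology $s_1$ acts as $\sigma^*$. On this curve $\calL(\varpi)=\ker(p^*p_*\calF\to\calF)\cong\calF^{-1}$. Applying the relation $u=s_1\varpi+\varpi s_1$ to the class $1$, we find that $u$ restricts to
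\begin{equation*}
-c_1(\sigma^*\calF)-c_1(\calF)=-p^*c_1(\calO_X(D))\neq0.
\end{equation*}
So the minus sign is forced.
\end{remark}

\appendix

\section{Cycles and cohomological correspondences}\label{s:app}

In this appendix, we recall the part of the formalism of \cite[App. A]{GSI} that was used above.

\subsection{The action of a cycle}
Let $C\subset\Heckep$ be a closed substack of finite type, with left and right projections $\lc,\rc:C\to\Mpar$. The map $\lc$ is proper, and $\fpar\circ\lc=\fpar\circ\rc$. Since $\Mpar$ is smooth of dimension $d$, we have $\lc^!\Ql=\DD_C[-2d](-d)$, where $\DD_C$ is the dualizing complex. A Borel-Moore class on $C$ of degree $2d-2j$, such as the class of a cycle of dimension $d-j$, is therefore a map $\zeta:\Ql\to\lc^!\Ql[2j](j)$. It acts by the composition
\begin{equation*}
\zeta_\#:\fQl\to\fpar_*\rc_*\Ql=\fpar_*\lc_!\Ql\xrightarrow{\zeta}\fpar_*\lc_!\lc^!\Ql[2j](j)\to\fQl[2j](j),
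\end{equation*}
in which the first arrow is a unit and the last a counit of adjunction. Since units and counits are compatible with composition of maps, $\zeta_\#$ does not change if $\zeta$ is pushed forward to a larger $C$.

\begin{lemma}\label{l:rules}
\begin{enumerate}
\item []
\item $[\Delta]_\#=\id$.
\item For $\eta\in\cohog{2}{\Mpar}(1)$, we have
\begin{equation*}
(\cup\eta)\circ\zeta_\#=(\lc^*\eta\cap\zeta)_\#,\hspace{1cm}\zeta_\#\circ(\cup\eta)=(\rc^*\eta\cap\zeta)_\#.
\end{equation*}
\item If $E$ is an effective Cartier divisor in a reduced equidimensional closed substack $V\subset C$, then $c_1(\calO_V(E))\cap[V]=[E]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $C=\Delta$; then all three arrows are identities.

(2) View $\eta$ as a map $\Ql\to\Ql[2](1)$. By naturality of the counit and the unit, the two compositions are the actions of $\lc^!(\eta)\circ\zeta$ and $\zeta\circ\rc^*(\eta)$. The map $\rc^*(\eta)$ is multiplication by the class $\rc^*\eta$. By the projection formula, $\lc^!(\eta)$ is multiplication by the class $\lc^*\eta$. Multiplication by a class in $\cohog{2}{C}(1)$ commutes with all maps of complexes on $C$, which gives both formulas.

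(3) This is the usual compatibility of the cycle class map with first Chern classes; see \cite[Sec. 19.1]{Fu}, and \cite{La} for \'etale homology.
\end{proof}

\end{document}
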